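\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\Teich}{Teich}
\DeclareMathOperator{\midp}{mid}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\I}{\mathrm{i}}
\newcommand{\Tbar}{\overline{\Teich(S)}}
\newcommand{\That}{\widehat{\Teich(S)}}
\numberwithin{equation}{section}

\begin{document}

\title[Limit sets of WP geodesics via convexity]
{Limit sets of Weil-Petersson geodesics via convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Brock, Leininger, Modami and Rafi
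that a Weil-Petersson geodesic ray with minimal, filling ending lamination
can accumulate on a circle in the Thurston boundary. The proof also
identifies the ergodic measures on the lamination and the position of the
circle in the simplex of measures. It rests on convexity and compactness,
and uses neither the curve complex nor asymptotic formulas for lengths.
The convergence of rays with uniquely ergodic ending lamination is included.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Teichm\"uller space $\Teich(S)$ of a surface $S$ is the interior of a
closed ball, Thurston's compactification, whose boundary is the space
$\PML(S)$ of projective measured laminations. The \emph{limit set} of a ray
in $\Teich(S)$ is the set of its accumulation points in this boundary. For
the Teichm\"uller metric, Masur \cite{Ma82} proved that the limit set is one
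point when the vertical foliation is minimal and uniquely ergodic. Lenzhen
\cite{Le} found rays with larger limit sets, and examples with minimal
foliations followed, among them intervals \cite{LLR} and circles
\cite{BLMR2}.

For the Weil-Petersson (WP) metric, the vertical foliation is replaced by
the \emph{ending lamination} of Brock, Masur and Minsky \cite{BMM}; see
\S\ref{ss:ending}. Brock and Modami \cite{BM} showed that it can fail to be
uniquely ergodic even for a recurrent ray. In this paper we reprove the
following two theorems of Brock, Leininger, Modami and Rafi \cite{BLMR}.

\begin{thm}\label{thm:UE}
If the ending lamination $\nu$ of a WP geodesic ray is minimal, filling and
uniquely ergodic, then the ray converges in the Thurston compactification to
the projective class of the transverse measure on $\nu$.
\end{thm}

\begin{thm}\label{thm:NUE}
For every odd $p\geq 7$, the Teichm\"uller space of the $p$--punctured
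sphere contains a WP geodesic ray whose ending lamination is minimal,
filling and non-uniquely ergodic, and whose limit set is a topological
circle.
\end{thm}

Theorem~\ref{thm:precise} gives the precise form of the second result: for
$p=2m+1\geq5$ the lamination has exactly $m$ ergodic measures up to scale,
and the limit set is a cycle of edges through all the vertices of the
simplex of measures.

Theorem~\ref{thm:UE} already has a short proof in \cite{BLMR}, and our
simplification concerns Theorem~\ref{thm:NUE}. The proof in \cite{BLMR}
first controls a family of pseudo-Anosov axes, using subsurface projections,
stability of hierarchy paths, and the geodesic limit theorem and twisting
estimates of \cite{W03,Mo}. It then builds the ray by a Gauss-Bonnet
argument, and finds the limit set from asymptotic estimates for lengths and
intersection numbers. Ergodicity of the limiting measures comes from an
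analysis of Teichm\"uller geodesics in \cite{BLMR2}. We replace these
arguments with three observations.

\begin{enumerate}
\item The limit set is determined once the ray is known to pass through
suitable translates of \emph{one compact set}. Convexity of length functions
controls the ray in between, so we never need to know which curves become
short, or how short.
\item To find such a ray it is enough to have a sequence of points, each
nearly the midpoint of its two neighbors. A discrete maximum principle then
gives a geodesic near the sequence. A reflection symmetry of the surface
provides the compact set.
\item For large twisting, any measured lamination that does not cross the
limiting lamination has \emph{strictly decreasing} intersection numbers with
a certain sequence of multicurves. No curve can do this, which proves
minimality. The same inequality identifies all the transverse measures.
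\end{enumerate}

The examples themselves are not new. The curves are those of \cite{BLMR},
which extend those of \cite{LLR}; compare also Gabai \cite{Ga}. The idea of
following a broken geodesic made from a point of least displacement in a
stratum is also from \cite{BLMR}. Other methods for prescribing the behavior
of WP geodesics appear in \cite{Mo,MM}. As in \cite{BLMR}, the twisting
exponents must grow at a rate that is not made explicit. Our growth condition
is recursive, and we do not claim that it admits every sequence of exponents
allowed there.

\subsection{Outline of the paper}
Section~\ref{s:background} states the standard facts that we use. In
Section~\ref{s:curves} we construct the lamination and find its measures. In
Section~\ref{s:segments} we study geodesic segments whose endpoints are moved
by high powers of a Dehn twist. Theorem~\ref{thm:NUE} is proved in
Section~\ref{s:NUE}, and Theorem~\ref{thm:UE} in Section~\ref{s:UE}.

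\section{Background}\label{s:background}

\subsection{Curves and laminations}
Surfaces are oriented and of finite type. A \emph{curve} is an isotopy class
of essential, non-peripheral simple closed curves, and $D_\alpha$ is the
positive Dehn twist about a curve $\alpha$. The space $\ML(S)$ of compactly
supported measured laminations has a continuous intersection number
$\I(\cdot,\cdot)$, and $\lambda\mapsto\I(\lambda,\cdot)$ embeds it in the
space of functions on curves \cite{FLP}. Linear independence will refer to
this embedding. We identify a multicurve with the sum of its components, and
say that $\lambda$ \emph{crosses} $\mu$ if $\I(\lambda,\mu)>0$. A set of
curves \emph{fills} if each nonzero measured lamination crosses one of them.
A lamination is \emph{minimal} if all its leaves are dense in it, and
\emph{filling} if it meets every curve transversely.

If no two of the nonzero measured laminations $\lambda_1,\dots,\lambda_n$
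cross, the projective classes of their nontrivial nonnegative combinations
form a compact set $\Delta(\lambda_1,\dots,\lambda_n)\subset\PML(S)$. It
depends continuously on the classes $[\lambda_j]$. For a multicurve $\sigma$,
we write $\Delta(\sigma)$ for the simplex spanned by its components.

Each curve $\beta$ of a pants decomposition $P$ has a \emph{dual curve},
which crosses $\beta$ and no other curve of $P$. We need two facts.
\begin{itemize}
\item[(L1)] If $\sigma$ is a multicurve, $\lambda\neq0$, and
$\I(\lambda,\delta)=0$ for each curve $\delta$ with $\I(\sigma,\delta)=0$,
then $[\lambda]\in\Delta(\sigma)$.
\item[(L2)] A measured lamination $\lambda$ crosses every curve if and only
if its support is minimal and filling. In that case every nonzero measured
lamination not crossing $\lambda$ has the same support as $\lambda$.
\end{itemize}
For (L1), extend $\sigma$ to a pants decomposition $P$. Then $\lambda$ is
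supported in $P$, and the dual curves exclude the components of
$P\setminus\sigma$. Fact (L2) is a standard consequence of the decomposition
of a measured lamination into minimal components.

Let $M=\prod_{\beta\in\sigma}D_\beta^{e_\beta}$, where $\sigma$ is a
multicurve and all $e_\beta>0$. For each curve $\delta$ and
$\lambda\in\ML(S)$,
\begin{equation}\label{eq:twist}
\Big|\,\I(M\lambda,\delta)-\sum_{\beta\in\sigma}
e_\beta\,\I(\lambda,\beta)\,\I(\beta,\delta)\Big|\leq\I(\lambda,\delta).
\end{equation}
This is \cite[Proposition 3.4]{FM} when $\lambda$ is a curve, and it follows
in general because weighted curves are dense.

\begin{lem}\label{lem:attract}
Let $K\subset\PML(S)$ be a compact set whose members all cross $\sigma$, and
let $U$ be a neighborhood of $\Delta(\sigma)$. Then $M(K)\subset U$ whenever
all the exponents $e_\beta$ are large enough.
\end{lem}

\begin{proof}
Lift $K$ to a compact subset of $\ML(S)\setminus\{0\}$. Take any $\lambda_n$
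in this subset and any $M_n$ with exponents $e_{\beta,n}\geq n$. The sum
$w_n$ of the numbers $w_{\beta,n}=e_{\beta,n}\I(\lambda_n,\beta)$ tends to
infinity. Along a subsequence each ratio $w_{\beta,n}/w_n$ has a limit
$t_\beta$, and \eqref{eq:twist} gives
$M_n\lambda_n/w_n\to\sum t_\beta\beta$. So the classes $[M_n\lambda_n]$
cannot all lie outside $U$.
\end{proof}

\subsection{The Thurston compactification}
The mapping class group acts by homeomorphisms on the compact metrizable
space $\That=\Teich(S)\cup\PML(S)$. We fix a metric $\hat d$ on this space,
and write $\ell_\lambda(X)$ for the hyperbolic length of $\lambda$ at
$X\in\Teich(S)$.

If $X_n\to[\xi]\in\PML(S)$, there are $\mu_n\in\ML(S)$ and numbers $b_n\to0$
such that $b_n\mu_n\to\xi$ and $\I(\mu_n,\lambda)\leq\ell_\lambda(X_n)$ for
all $\lambda\in\ML(S)$; see \cite[Expos\'e 8]{FLP} and
\cite[Theorem 2.2]{Th}. Therefore
\begin{equation}\label{eq:bounded}
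X_n\to[\xi]\quad\text{and}\quad\sup_n\ell_\lambda(X_n)<\infty
\quad\Longrightarrow\quad\I(\xi,\lambda)=0.
\end{equation}
Recall also that, given $L$ and a compact subset of $\Teich(S)$, only
finitely many curves have length at most $L$ somewhere on that subset.

\subsection{Weil-Petersson metric}
Let $d$ be the WP distance and $\Tbar$ the completion. Geodesics are
parametrized with constant speed.
\begin{itemize}
\item[(W1)] $\Teich(S)$ is geodesically convex, and the length of each curve
is a convex function along its geodesics \cite{W87}.
\item[(W2)] $\Tbar$ is a complete $\CAT(0)$ space, on which the extended
mapping class group acts by isometries. It is the disjoint union of strata
$\cS(\sigma)$, where exactly the curves of the multicurve $\sigma$ are
pinched, and $\cS(\emptyset)=\Teich(S)$ is open and dense. A geodesic from
$\cS(\sigma)$ to $\cS(\sigma')$ has its interior in
$\cS(\sigma\cap\sigma')$. See \cite{Ma76,DW,Ya,W03}.
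\item[(W3)] For a curve $\alpha$, the closure
$\overline{\cS(\alpha)}=\bigcup_{\sigma\ni\alpha}\cS(\sigma)$ is convex and
fixed pointwise by $D_\alpha$. Its distance from $X\in\Teich(S)$ is at most
$\sqrt{2\pi\ell_\alpha(X)}$ \cite[Corollary 4.10]{W08}.
\end{itemize}

We use the following properties of complete $\CAT(0)$ spaces
\cite[II.1, II.2]{BH}. The distance between two geodesics is a convex
function of the parameter, and the distance to a closed convex set is a
convex function. Every nonempty bounded set has a unique circumcenter. The
midpoint $\midp(X,Y)$ of the segment $[X,Y]$ satisfies
\begin{equation}\label{eq:CN}
d(Z,\midp(X,Y))^2\leq\tfrac12d(Z,X)^2+\tfrac12d(Z,Y)^2-\tfrac14d(X,Y)^2.
\end{equation}
Finally, a nonempty closed convex set $A$ has a unique point $W$ nearest to a
given point $O$, and
\begin{equation}\label{eq:proj}
d(W,W')^2\leq d(O,W')^2-d(O,W)^2\qquad\text{for all }W'\in A.
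\end{equation}

\subsection{Ending laminations}\label{ss:ending}
A \emph{ray} is a geodesic $r\colon[0,\omega)\to\Teich(S)$, with
$\omega\leq\infty$, that leaves every compact set. Every point of $\Teich(S)$
has a pants decomposition whose curves have length at most the Bers constant
$L_S$. A \emph{Bers curve} for $r$ is a curve of length at most $L_S$ at some
point of $r$. An \emph{ending measure} is a representative of a limit in
$\PML(S)$ of distinct Bers curves, and a \emph{pinching curve} is a curve
whose length tends to zero along $r$. The \emph{ending lamination} is the
union of the pinching curves and the supports of the ending measures
\cite{BMM}.

\begin{lem}\label{lem:ending}
No ending measure or pinching curve of $r$ crosses a point of the limit set
of $r$.
\end{lem}

\begin{proof}
By \eqref{eq:bounded} it suffices to bound their lengths along $r$. This is
clear for pinching curves. For ending measures we recall the argument of
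\cite{BMM}. Let $\lambda=\lim c_n\beta_n$, where the curves $\beta_n$ are
distinct and $\ell_{\beta_n}(r(t_n))\leq L_S$. Distinctness forces $c_n\to0$
and $t_n\to\omega$. For fixed $t$ and large $n$, (W1) gives
\[
c_n\ell_{\beta_n}(r(t))\leq\max\{c_n\ell_{\beta_n}(r(0)),\,c_nL_S\}.
\]
In the limit, $\ell_\lambda(r(t))\leq\ell_\lambda(r(0))$.
\end{proof}

\section{Sequences of curves on punctured spheres}\label{s:curves}

From here through Section~\ref{s:NUE}, let $p=2m+1\geq5$ and let $S$ be the
Riemann sphere punctured at the $p$th roots of unity. Label the punctures by
$\mathbb Z/p$ in cyclic order. They cut the unit circle into $p$
\emph{sides}. Let $\rho$ be the rotation by $4\pi/p$, and let $\alpha_j$ be
the curve surrounding the side from $2j$ to $2j+1$, together with these two
punctures. Thus $\alpha_j=\rho^j\alpha_0$, and every side occurs because $p$
is odd.

The curves $\alpha_i$ and $\alpha_j$ cross exactly when their sides are
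adjacent, that is, when $i-j\equiv\pm m\pmod p$. So $m$ consecutive curves
$\alpha_j$ always form a multicurve. Also, $2m$ consecutive ones fill,
because their sides form a chain through all the punctures.

Given a sequence $\cE=(e_k)_{k\geq1}$ of positive integers, put
\[
T_k=D_{\alpha_k},\qquad \Psi_k=T_1^{e_1}\cdots T_k^{e_k},\qquad
\gamma_k=\Psi_k\alpha_k,
\]
with $\Psi_0$ the identity. Up to a shift of indices, these are the curves of
\cite[\S3]{BLMR}. Since $T_i$ fixes $\alpha_j$ when $|i-j|<m$, we have
\begin{equation}\label{eq:window}
\gamma_j=\Psi_k\alpha_j\qquad\text{for }j\geq1\text{ and }k-m<j\leq k+m.
\end{equation}

\begin{definition}
A statement holds \emph{if $\cE$ grows fast enough} when there is a function
$N$ on finite sequences such that it holds for every $\cE$ with
$e_k\geq N(e_1,\dots,e_{k-1})$ for all $k\geq1$.
\end{definition}

Such sequences $\cE$ exist, and finitely many conditions of this kind can be
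imposed together.

\begin{prop}\label{prop:lamination}
If $\cE$ grows fast enough, then the limits
\[
[\bar\nu^h]=\lim_{q\to\infty}[\gamma_{qm+h}],\qquad h=1,\dots,m,
\]
exist in $\PML(S)$. The $\bar\nu^h$ are linearly independent and have a
common support $\nu$, which is minimal and filling. The set of projective
transverse measures on $\nu$ is the simplex
$\Delta(\bar\nu^1,\dots,\bar\nu^m)$. In particular, up to scale, the
$\bar\nu^h$ are exactly the ergodic measures on $\nu$.
\end{prop}

The proof compares intersection numbers with two multicurves, as in the
familiar ping-pong argument for multitwists; see for example \cite{HT}.

\begin{proof}
For $q\geq0$ let
\[
\sigma_q=\{\alpha_{qm+1},\dots,\alpha_{qm+m}\},\qquad
\Gamma_q=\{\gamma_{qm+1},\dots,\gamma_{qm+m}\}.
\]
By \eqref{eq:window},
$\Gamma_q=\Psi_{qm}\sigma_q=\Psi_{(q+1)m}\sigma_q$. Hence $\Gamma_q$ is a
multicurve depending only on $e_1,\dots,e_{qm}$, and
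$\Gamma_q\cup\Gamma_{q+1}$ fills.

\smallskip\noindent\emph{Step 1: the limits.}
For $q\geq1$, every member of the compact set
\[
C_q=\{[\lambda]\in\PML(S):\I(\lambda,\Gamma_q)\geq\I(\lambda,\Gamma_{q-1})\}
\]
crosses $\Gamma_q$. Choose positive numbers
$\epsilon_0\geq\epsilon_1\geq\cdots$, with $\epsilon_q$ depending only on
$e_1,\dots,e_{qm}$, so that any $\lambda_1,\dots,\lambda_m$ with
$\hat d([\lambda_h],[\gamma_{qm+h}])\leq\epsilon_q$ for all $h$ have the
following property:
\begin{itemize}
\item if $q=0$, they are linearly independent;
\item if $q\geq1$, each member of $C_q$ crosses at least one of them.
\end{itemize}
The first is possible because the matrix of intersection numbers of
$\gamma_1,\dots,\gamma_m$ with their dual curves is invertible. The second is
possible by compactness of $C_q$ and continuity of $\I$.

Let $k=qm+h$ with $1\leq h\leq m$. By \eqref{eq:window},
\[
\gamma_k=\Psi_{k-1}\alpha_k,\qquad
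\gamma_{k+m}=\Psi_{k-1}T_k^{e_k}\alpha_{k+m}.
\]
Since $\alpha_{k+m}$ crosses $\alpha_k$, Lemma~\ref{lem:attract} shows that
\[
\hat d([\gamma_k],[\gamma_{k+m}])\leq2^{-q-1}\epsilon_q
\]
once $e_k$ is large in terms of $e_1,\dots,e_{k-1}$. We require this for all
$k$. Then the limits exist, and
$\hat d([\bar\nu^h],[\gamma_{qm+h}])\leq\epsilon_q$ for all $q$ and $h$. In
particular the $\bar\nu^h$ are linearly independent.

\smallskip\noindent\emph{Step 2: the support.}
No two of the $\bar\nu^h$ cross, since each $\Gamma_q$ is a multicurve. Let
$\nu$ be the support of $\bar\nu=\sum_h\bar\nu^h$. If $\lambda\neq0$ does not
cross $\bar\nu$, then by Step 1 its class lies in no $C_q$. That is,
\begin{equation}\label{eq:descent}
\I(\lambda,\Gamma_0)>\I(\lambda,\Gamma_1)>\I(\lambda,\Gamma_2)>\cdots.
\end{equation}
For a curve $\lambda$ these would be nonnegative integers, which is
impossible. So $\bar\nu$ crosses every curve. By (L2), $\nu$ is minimal and
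filling, and it is the support of each $\bar\nu^h$.

\smallskip\noindent\emph{Step 3: the measures.}
The compact set
\[
K_q=\{[\mu]\in\PML(S):\I(\mu,\sigma_{q+1})\leq\I(\mu,\sigma_q)\}
\]
does not depend on $\cE$, and all its members cross $\sigma_q$. Write
$\Psi_{(q+1)m}=\Psi_{qm}M_q$, where $M_q$ is the multitwist about $\sigma_q$
with exponents $e_{qm+1},\dots,e_{qm+m}$. By Lemma~\ref{lem:attract}, we can
take these exponents so large in terms of $e_1,\dots,e_{qm}$ that
$\Psi_{(q+1)m}K_q$ lies in the $2^{-q}$--neighborhood of
$\Psi_{qm}\Delta(\sigma_q)=\Delta(\Gamma_q)$.

A nonzero transverse measure $\lambda$ on $\nu$ satisfies
\eqref{eq:descent}, so $[\lambda]\in\Psi_{(q+1)m}K_q$ for all $q$. Letting
$q\to\infty$ gives $[\lambda]\in\Delta(\bar\nu^1,\dots,\bar\nu^m)$. The
ergodic measures correspond to the extreme points of this simplex, which are
the $[\bar\nu^h]$.
\end{proof}

\section{Limits of twisted geodesic segments}\label{s:segments}

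Write $F_j=\overline{\cS(\alpha_j)}$. The next proposition is the only
information about the strata that the construction of the ray requires.

\begin{prop}\label{prop:Z}
There is a point $Z\in F_0$ whose translates $Z_k=\rho^kZ\in F_k$ satisfy:
\begin{enumerate}
\item $\midp(Z_{-1},T_0^eZ_1)\to Z_0$ as $e\to\infty$;
\item $\midp(Z_0,Z_1)\in\Teich(S)$.
\end{enumerate}
\end{prop}

We first show that heavily twisted segments reflect off a stratum in the
limit. This phenomenon is due to Brock \cite{Br} and Wolpert
\cite[Proposition 23]{W03}. The case we need has a direct proof; a related
argument for the punctured torus appears in \cite{BLMR3}.

\begin{lem}\label{lem:reflect}
For any curve $\alpha$ and any $X,Y\in\Tbar$,
\[
\lim_{e\to\infty}d(X,D_\alpha^eY)
=\inf_{W\in\overline{\cS(\alpha)}}\big(d(X,W)+d(W,Y)\big).
\]
\end{lem}

\begin{proof}
Each $d(X,D_\alpha^eY)$ is at most the infimum, because $D_\alpha$ fixes
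every $W$ in question. All these quantities are $1$--Lipschitz in $X$ and in
$Y$, so we may assume that $X,Y\in\Teich(S)$. We claim that the minimum of
$\ell_\alpha$ on $I_e=[X,D_\alpha^eY]$ tends to zero.

If not, then $\ell_\alpha$ has a common positive lower bound on infinitely
many of the segments $I_e$, and we consider only these. By (W1), a curve
$\delta$ with $\I(\delta,\alpha)=0$ has length at most
$\max\{\ell_\delta(X),\ell_\delta(Y)\}$ on $I_e$. Take Fenchel-Nielsen
coordinates $(\ell_\beta,\theta_\beta)_{\beta\in P}$ for a pants
decomposition $P\ni\alpha$, normalized so that $D_\beta$ adds $1$ to
$\theta_\beta$. The upper bound applies to the curves of $P$ and to the dual
curves of $P\setminus\{\alpha\}$. By the collar lemma, the lengths
$\ell_\beta$ therefore stay in a compact subinterval of $(0,\infty)$. The
bounds on the dual curves then bound $\theta_\beta$ for $\beta\neq\alpha$.

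Thus the segments lie in a $D_\alpha$--invariant subset of $\Teich(S)$ with
compact quotient by $\langle D_\alpha\rangle$. On this subset the invariant
$1$--form $d\theta_\alpha$ has bounded WP norm. But the segments $I_e$ have
bounded length, while $\theta_\alpha$ changes by $e+O(1)$ along $I_e$. This
contradiction proves the claim.

By (W3) there are now points $W_e\in\overline{\cS(\alpha)}$ with
$d(W_e,I_e)\to0$. Since $d(W_e,D_\alpha^eY)=d(W_e,Y)$, we obtain
\[
d(X,D_\alpha^eY)\geq d(X,W_e)+d(W_e,Y)-2d(W_e,I_e),
\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Z}]
As in \cite[\S4]{BLMR}, we take $Z$ to minimize the continuous convex
function $f(W)=d(W,\rho W)$ on $F_0$. We also arrange that $Z$ is fixed by
the reflection $\iota(z)=1/\bar z$, which commutes with $\rho$ and preserves
each $\alpha_j$.

\smallskip\noindent\emph{Step 1: the point $Z$.}
Let $O\in\Teich(S)$ be the given conformal structure on $S$. It is fixed by
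$\rho$ and $\iota$. The quotient $S/\langle\rho\rangle$ is a sphere with
three marked points, so $O$ is the only fixed point of $\rho$ in $\Teich(S)$.
Since fixed sets are convex and $\Teich(S)$ is open, it is also the only one
in $\Tbar$. Hence $O$ is the circumcenter of every $\rho$--orbit. The orbit
of $W$ has diameter at most $pf(W)$, so $d(O,W)\leq pf(W)$.

Let $W_n$ be the point nearest to $O$ in the closed convex set
\[
A_n=\{W\in F_0:f(W)\leq\inf\nolimits_{F_0}f+1/n\}.
\]
The sets $A_n$ are nested, so the distances $d(O,W_n)$ are nondecreasing, and
they are bounded by the preceding paragraph. By \eqref{eq:proj} the sequence
$W_n$ is Cauchy. Its limit $Z$ minimizes $f$ on $F_0$. Since $\iota$
preserves $O$ and $A_n$, it fixes each $W_n$, and so it fixes $Z$.

\smallskip\noindent\emph{Step 2: proof of (1).}
Let $a=f(Z)$. Given $W\in F_0$, the point $V=\midp(Z_0,W)$ lies in $F_0$, and
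$\rho V=\midp(\rho W,Z_1)$. Convexity of the distance between the geodesics
from $Z_0$ to $W$ and from $\rho W$ to $Z_1$ gives
\begin{equation}\label{eq:billiard}
2a\leq2d(V,\rho V)\leq d(Z_0,\rho W)+d(W,Z_1)=d(Z_{-1},W)+d(W,Z_1).
\end{equation}
Equality holds for $W=Z_0$. By Lemma~\ref{lem:reflect},
$d(Z_{-1},T_0^eZ_1)\to2a$. Both $Z_{-1}$ and $T_0^eZ_1$ are at distance $a$
from $Z_0$, so (1) follows from \eqref{eq:CN}.

\smallskip\noindent\emph{Step 3: proof of (2).}
Let $\cS(\sigma)$ be the stratum containing $Z$. By (W2) we must show that
$\sigma$ and $\rho\sigma$ have no common component.

We first claim that $\alpha_0$ is the only curve $\alpha_j$ in $\sigma$.
Consider the $p$--periodic sequence $u_k=d(Z_k,F_0)$, which vanishes exactly
when $\alpha_{-k}\in\sigma$. We have $u_0=0$, and $u_m>0$ because
$\alpha_{-m}$ crosses $\alpha_0$. Applying $\rho^k$ to (1) shows that $Z_k$
is the limit of $\midp(Z_{k-1},T_k^eZ_{k+1})$. For $|k|<m$ the twist $T_k$
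preserves $F_0$, so convexity of $d(\cdot,F_0)$ gives
\begin{equation}\label{eq:convex}
2u_k\leq u_{k-1}+u_{k+1}.
\end{equation}
If $Z_1$ or $Z_{-1}$ lay in $F_0$, we could take it as $W$ in
\eqref{eq:billiard} and conclude that $Z_0=\midp(Z_{-1},Z_1)$. Then every
$Z_k$ would be the midpoint of its neighbors, and \eqref{eq:convex} would
hold for all $k$. A periodic convex sequence is constant, contradicting
$u_0<u_m$. So $u_{\pm1}>0$, and \eqref{eq:convex} now gives $u_k>0$ for
$0<|k|\leq m$. This proves the claim.

Next, $\iota\sigma=\sigma$. Realize $\sigma$ by geodesics in the hyperbolic
metric of $O$. Each $\beta\in\sigma$ meets the unit circle, since the two
complementary disks contain no punctures. Hence $\beta$ meets the component
$\iota\beta$ of $\sigma$, and so $\iota\beta=\beta$. The isometry $\iota$
acts on $\beta$ as a reflection, so $\beta$ meets the unit circle exactly
twice. It is therefore the double of an arc joining two sides, and it divides
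the punctures into two blocks of consecutive labels.

Suppose that both $\beta$ and $\rho\beta$ belong to $\sigma$. By the claim
$\beta$ is not one of the $\alpha_j$, so each block has at least three
punctures. After a cyclic relabeling, one block is $B=\{0,\dots,n-1\}$ with
$3\leq n\leq p-3$, and $\rho B=\{2,\dots,n+1\}$. The punctures $0$, $2$, $n$
and $p-1$ lie, respectively, in $B$ only, in both sets, in $\rho B$ only, and
in neither. This is impossible for two disjoint curves on a sphere, which
have only three complementary regions.
\end{proof}

\section{The non-uniquely ergodic case}\label{s:NUE}

We now construct a ray that passes through the $\Psi_k$--translates of a
compact set, and show that this property determines its limit set.

\subsection{Infinite geodesic ray}

\begin{lem}\label{lem:shadow}
Let $x_0,x_1,\dots$ be points of a complete $\CAT(0)$ space, and let
$\eta_k=d(x_k,\midp(x_{k-1},x_{k+1}))$ for $k\geq1$. If
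$2\sum_kk\eta_k\leq\epsilon<\infty$, there is a constant speed geodesic $g$,
defined on $[0,\infty)$, with $d(g(k),x_k)\leq\epsilon$ for all $k\geq0$.
\end{lem}

\begin{proof}
Let $g_n$ be the geodesic from $x_0$ to $x_n$ parametrized by $[0,n]$, and
put $v_k=d(g_n(k),x_k)$. Then $v_0=v_n=0$, and by convexity
\[
v_k\leq\eta_k+\tfrac12(v_{k-1}+v_{k+1}),\qquad0<k<n.
\]
The numbers $w_k=2\sum_j\min\{j,k\}\eta_j$ lie in $[0,\epsilon]$ and satisfy
the same relation with equality. So $v_k-w_k$ is convex in $k$ and
nonpositive at $k=0$ and $k=n$. Hence $v_k\leq\epsilon$ for $0\leq k\leq n$.

For $t\leq n\leq n'$, convexity now gives
\[
d(g_n(t),g_{n'}(t))\leq\frac tn\,d(x_n,g_{n'}(n))\leq\frac{t\epsilon}{n}.
\]
The $g_n$ therefore converge to a geodesic $g$ with the required property.
\end{proof}

\begin{prop}\label{prop:ray}
There is a compact set $Q\subset\Teich(S)$, independent of $\cE$, with the
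following property. If $\cE$ grows fast enough, there is a geodesic
$r\colon[0,\infty)\to\Teich(S)$ with $r(k)\in\Psi_kQ$ for all integers
$k\geq0$.
\end{prop}

\begin{proof}
Let $Y=\midp(Z_0,Z_1)$. By Proposition~\ref{prop:Z}(2), for some $\epsilon>0$
the closed $\epsilon$--ball about $Y$ in $\Tbar$ is a compact subset of
$\Teich(S)$. Let $Q$ be the union of its $p$ translates under
$\langle\rho\rangle$.

Put $x_k=\Psi_kZ_k$. Since $T_j$ fixes $Z_j$, the isometry
$(\Psi_{k-1}\rho^k)^{-1}$ takes $x_{k-1},x_k,x_{k+1}$ to
$Z_{-1},Z_0,T_0^{e_k}Z_1$. So the number $\eta_k$ of Lemma~\ref{lem:shadow}
depends only on $e_k$, and by Proposition~\ref{prop:Z}(1) we may require
$2k\eta_k\leq2^{-k}\epsilon$. Let $g$ be the geodesic given by the lemma, and
set $r(t)=g(t+\frac12)$. By convexity, $r(k)$ is within $\epsilon$ of
\[
\midp(x_k,x_{k+1})=\Psi_k\midp(Z_k,Z_{k+1})=\Psi_k\rho^kY.
\]
Thus $r(k)\in\Psi_kQ$, and all of $r$ lies in $\Teich(S)$ by (W1).
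\end{proof}

\subsection{The limit set}
The following theorem implies Theorem~\ref{thm:NUE}. We set
$\bar\nu^{m+1}=\bar\nu^1$.

\begin{thm}\label{thm:precise}
Let $p=2m+1\geq5$. If $\cE$ grows fast enough, the geodesic $r$ of
Proposition~\ref{prop:ray} is an infinite ray, and its ending lamination is
the minimal, filling lamination $\nu$ of Proposition~\ref{prop:lamination},
with ergodic measures $\bar\nu^1,\dots,\bar\nu^m$. The limit set of $r$ is
the union of edges
\[
\Delta(\bar\nu^1,\bar\nu^2)\cup\dots\cup\Delta(\bar\nu^m,\bar\nu^{m+1})
\]
of the simplex of projective measures on $\nu$. For $m\geq3$ this is a
circle.
\end{thm}

The next lemma takes the place of length estimates along $r$.

\begin{lem}\label{lem:hull}
Let $Q\subset\Teich(S)$ be compact, let $\sigma$ be a multicurve, and let
$\alpha\in\sigma$. Let $G$ be the group generated by the Dehn twists about
the curves of $\sigma\setminus\{\alpha\}$, and let $H$ be the union of all
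geodesic segments with both endpoints in $G\cdot Q$. Then each neighborhood
of $\Delta(\sigma)$ in $\That$ contains $D_\alpha^eH$ for all large $e$.
\end{lem}

\begin{proof}
A curve $\delta$ that does not cross $\sigma\setminus\{\alpha\}$ is fixed by
$G$. By (W1), its length on $H$ is at most $\max_Q\ell_\delta$.

Suppose that $n_j\to\infty$ and that points $X_j\in D_\alpha^{n_j}H$ converge
in $\That$. By compactness of $\That$, it suffices to show that the limit is
in $\Delta(\sigma)$. Let $\beta$ be a curve crossing $\alpha$ and no other
curve of $\sigma$. The lengths of $D_\alpha^{n_j}\beta$ at $X_j$ are bounded,
and infinitely many of these curves are distinct. So the limit is not in
$\Teich(S)$; call it $[\xi]$. A curve $\delta$ with $\I(\delta,\sigma)=0$ is
also fixed by $D_\alpha$, so its length at $X_j$ is bounded. Thus
$\I(\xi,\delta)=0$ by \eqref{eq:bounded}, and $[\xi]\in\Delta(\sigma)$ by
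(L1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:precise}]
Let $Q$ be as in Proposition~\ref{prop:ray}. Let $H_k$ be the set $H$ of
Lemma~\ref{lem:hull} for $\sigma=\{\alpha_k,\alpha_{k+1}\}$ and
$\alpha=\alpha_k$. It does not depend on $\cE$. The segment $r([k,k+1])$
joins $\Psi_kQ$ to $\Psi_kT_{k+1}^{e_{k+1}}Q$. So for $k\geq1$, whatever the
value of $e_{k+1}$,
\[
r(k)\in\Psi_{k-1}T_k^{e_k}Q,\qquad
r([k,k+1])\subset\Psi_{k-1}T_k^{e_k}H_k.
\]
The homeomorphism $\Psi_{k-1}$ of $\That$ depends only on
$e_1,\dots,e_{k-1}$, and by \eqref{eq:window} it takes
$\alpha_k,\alpha_{k+1}$ to $\gamma_k,\gamma_{k+1}$. Apply
Lemma~\ref{lem:hull} to $\{\alpha_k\}$ and to $\{\alpha_k,\alpha_{k+1}\}$. If
$e_k$ is large in terms of $e_1,\dots,e_{k-1}$, we get
\[
\hat d(r(k),[\gamma_k])<\frac1k,\qquad
\hat d\big(r(t),\Delta(\gamma_k,\gamma_{k+1})\big)<\frac1k
\quad\text{for }t\in[k,k+1].
\]

Fix $h\in\{1,\dots,m\}$ and let $k\to\infty$ with $k\equiv h\pmod m$. By
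Proposition~\ref{prop:lamination}, the arcs $r([k,k+1])$ accumulate only on
the edge $\Delta(\bar\nu^h,\bar\nu^{h+1})$, and their endpoints converge to
the two ends of this edge. If the accumulation set missed a point of the
edge, it would be the union of two disjoint compact sets, each containing one
end. These would have disjoint neighborhoods in $\That$, and for large $k$
the arc would lie in their union and meet both. This is impossible since arcs
are connected, so the accumulation set is the whole edge.

Taking the union over $h$ gives the stated limit set. For $m\geq3$ it is a
circle, because the $\bar\nu^h$ are linearly independent. In particular $r$
is not constant, so it is a ray of infinite length.

Since $[\bar\nu^1]$ is in the limit set, Lemma~\ref{lem:ending} and (L2) show
that $r$ has no pinching curve and that every ending measure has support
$\nu$. It remains to see that an ending measure exists. Otherwise $r$ has
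only finitely many Bers curves, and one of them has length at most $L_S$ at
infinitely many of the points $r(qm+1)$. By \eqref{eq:bounded} that curve
does not cross $\bar\nu^1$, contrary to (L2). So the ending lamination is
$\nu$.
\end{proof}

\section{The uniquely ergodic case}\label{s:UE}

Now $S$ is again an arbitrary surface. The argument is a variant of those in
\cite{Ma82} and \cite[\S6]{BLMR}.

\begin{proof}[Proof of Theorem~\ref{thm:UE}]
The minimal, filling lamination $\nu$ has no closed leaf. So the ray has no
pinching curve, and $\nu$ is the support of an ending measure $\bar\nu$. The
ray leaves every compact subset of $\Teich(S)$, so each of its accumulation
points in $\That$ is a class $[\xi]\in\PML(S)$. By Lemma~\ref{lem:ending} and
(L2), $\xi$ has support $\nu$, and unique ergodicity gives
$[\xi]=[\bar\nu]$. Since $\That$ is compact, the ray converges to
$[\bar\nu]$.
\end{proof}

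\end{document}
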